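\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathbf W}
\newcommand{\hN}{\widehat N}
\newcommand{\ho}{\widehat\omega}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\begin{document}
\title[The sphere alternative for disks with prescribed mean curvature]{The Sphere Alternative for Disks with Prescribed Mean Curvature and Contact Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhu showed that a nontrivial relative homotopy group of a pair $(N,\K)$ yields, for almost every value of a parameter, either a disk with prescribed mean curvature and contact angle along $\K$ or a sphere somewhere in $N$. We localize the second alternative. Suppose that $\pi_m(\K)\neq0$ with $m\ge2$, or that $\K$ is compressible and $m=2$. For almost every parameter below a threshold $\lambda_*$, there is a disk of index at most $m-1$, or a sphere of index at most $m-2$ which meets $\K$. For almost every parameter above $\lambda_*$, there is a sphere of index at most one. Examples show that none of these three alternatives can be omitted. In Euclidean convex bodies, we obtain disks with no topological assumption on the support.
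\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Minimal disks with free boundary on a submanifold $\K\subset N$ can be found by minimization when $\pi_1(\K)\to\pi_1(N)$ is not injective, see Ye \cite{Ye}. Struwe \cite{St84} found them by min-max when $\K$ is a $2$-sphere in $\R^3$. Fraser \cite{Fr} treated general pairs: if $\pi_k(N,\K)\ne0$, there is a free boundary minimal disk or a minimal $2$-sphere, of index at most $k-2$. The same alternative appears in Lin-Sun-Zhou \cite{LSZ} and Laurain-Petrides \cite{LP}. For constant mean curvature in $\R^3$, Struwe \cite{St88} and Cheng \cite{Ch24,Ch26} obtained free boundary and capillary disks for almost every parameter, using convex barriers to exclude spheres. Recently, Gao-Zhu \cite{GZ} extended Fraser's theorem to mean curvatures and contact angles prescribed by a $2$-form.

In the general theorems, the sphere has no relation to $\K$. Once $N$ contains a sphere of small index, they say nothing about disks. For $3$-balls with strictly mean convex boundary, Sarnataro-Stryker-Wang-Zhou \cite{SSWZ} overcame this difficulty and found an embedded free boundary minimal disk. They use mean curvature flow, Simon-Smith theory, and the cylindrical ends of Song \cite{So}. The present paper addresses the sphere alternative in the setting of \cite{GZ}, in every dimension and codimension and without convexity.

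\subsection{Settings and Main Results}
Let $(N,h)$ be a closed connected Riemannian manifold. Let $\iota:\K\hookrightarrow N$ be a closed connected submanifold with $1\le\dim\K<\dim N$, and let $\omega$ be a $C^3$ $2$-form on $N$. We write $\|\omega\|$ for the supremum of its comass and define $H$ by $d\omega(X,Y,Z)=\langle X,H(Y,Z)\rangle$. For maps from the unit disk $D$ or from $S^2$, set
\[
E(u)=\frac12\int|\nabla u|^2,\qquad E^{\lambda\omega}(u)=E(u)+\lambda\int u^*\omega .
\]
A \emph{$\lambda H$-sphere} is a $C^2$ critical point of $E^{\lambda\omega}$ on $S^2$. A \emph{$\lambda H$-disk} is a $C^2$ critical point among maps $(\overline D,\partial D)\to(N,\K)$. Both have tension field $\lambda H(u_{x^1},u_{x^2})$, and disks satisfy the contact angle condition
\begin{equation}\label{bc}
\langle u_r,V\rangle=\lambda\omega(u_\theta,V)\quad\text{on $\partial D$, for all }V\in T_u\K .
\end{equation}
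Nonconstant ones are branched immersions. The \emph{index} is the Morse index for $E^{\lambda\omega}$, and \emph{stable} means of index zero.

The main theorem of Gao-Zhu \cite[Theorem 1.2.1]{GZ} assumes $\|\iota^*\omega\|\le1$ and takes the least $k_0\ge3$ with $\pi_{k_0}(N,\K)\neq0$. For almost every $\lambda\in(0,1)$, it gives a nonconstant $\lambda H$-disk or $\lambda H$-sphere of index at most $k_0-2$.

Call $\K$ \emph{compressible} if $\pi_1(\K)\to\pi_1(N)$ is not injective, and put $m=2$ in this case. Otherwise, let $m\geq2$ be the least integer with $\pi_m(\K)\ne0$. Thus $m$ is defined unless $\K$ is aspherical and incompressible. Define
\[
\lambda_*=\sup\big\{\mu\in(0,1]:\ E^{\mu\omega}(v)\ge0\text{ for every $\tau H$-sphere $v$ with }0\le\tau\le\mu\big\}.
\]
The set on the right is an interval, and $\lambda_*\ge\min\{1,\|\omega+d\alpha\|^{-1}\}$ for every $1$-form $\alpha$. Finally, when $\pi_m(\K)\neq0$, define the width
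\[
\W(\K)=\inf_\phi\max_{x\in I^{m-2}}E(\phi(x,\cdot)),\qquad I=[0,1].
\]
Here $\phi:I^{m-2}\times\R^2\to\K$ is smooth, equals a base point $y_0$ outside a compact subset of the interior of $I^{m-2}\times D$, and represents a nonzero element of $\pi_m(\K)$.

\begin{theorem}\label{main1}
Assume that $\|\iota^*\omega\|\le1$ and that $\K$ is compressible or not aspherical. Then, for almost every $\lambda\in(0,1)$, one of the following holds:
\begin{enumerate}
\item there is a nonconstant $\lambda H$-disk of index at most $m-1$;
\item there is a nonconstant $\lambda H$-sphere of index at most $m-2$ which meets $\K$;
\item $\lambda>\lambda_*$, and there is a nonconstant $\lambda H$-sphere of index at most $1$.
\end{enumerate}
Furthermore, \textup{(1)} or \textup{(2)} holds for every $\lambda\in(0,1)$ with $\lambda\|\omega\|<1$. For such $\lambda$, if $\pi_m(\K)\ne0$, the solution can be chosen with area
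\begin{equation}\label{area}
E\le\frac{1+\lambda\|\omega\|}{1-\lambda\|\omega\|}\,\W(\K).
\end{equation}
\end{theorem}

For a manifold with boundary, let $\Lambda_2$ be the sum of the two smallest principal curvatures of the boundary with respect to the inner normal.

\begin{theorem}\label{main2}
Let $N$ be compact with boundary, with $|H|<\Lambda_2$ on $\partial N$. Let $\K\subset N$ be compressible or not aspherical, and assume $\|\iota^*\omega\|\le1$. Then \textup{(1)} or \textup{(2)} holds in $N$ for almost every $\lambda\in(0,\lambda_*)$, and the sphere in \textup{(2)} is disjoint from $\partial N$.

In particular, let $N\subset\R^n$, $n\geq3$, be a smooth convex body with $|H|<\inf_{\partial N}\Lambda_2$ in $N$. Let $\K\subset N$ be any closed connected submanifold of positive dimension with $\|\iota^*\omega\|\le1$. Then, for almost every $\lambda\in(0,1)$, there is a nonconstant $\lambda H$-disk in $N$ of index at most $\max\{1,\dim\K-1\}$.
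\end{theorem}

The last assertion contains \cite[Theorem 1.2.2]{GZ}, where $\K$ is a hypersurface with $\pi_{n-1}(\K)\ne0$.

One would like (1) or (2) to hold for almost every $\lambda\in(0,1)$, with no threshold. Part (c) of the next theorem shows that this is false.

\begin{theorem}\label{main3}
None of the alternatives in Theorem \ref{main1} can be omitted, and none of the index bounds can be lowered. More precisely:
\begin{enumerate}
\item[(a)] If $\K$ is a round $m$-sphere in a flat torus $\T^{m+1}$ and $\omega=0$, all spheres are constant and all nonconstant disks have index at least $m-1$.
\item[(b)] If $\K=S^m\times\{0\}\subset S^m\times S^1$ and $\omega=0$, all disks are constant and all nonconstant spheres have index at least $m-2$.
\item[(c)] Given $q\ge2$ and $\lambda_0\in(0,1)$, there are a flat torus $N$, a round $2$-sphere $\K\subset N$, and a real analytic $\omega$ with $\iota^*\omega=0$ having the following property. For every $\lambda\ge\lambda_0$, all nonconstant $\lambda H$-spheres are unstable and all nonconstant $\lambda H$-disks have index at least $q$.
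\end{enumerate}
\end{theorem}

\subsection{Discussion of the Alternatives and the Assumptions}
If $\pi_{k_0}(N,\K)\neq0$, then $\pi_{k_0-1}(\K)\ne0$ or $\pi_{k_0}(N)\ne0$. In the second case, the sphere alternative already follows from the closed theory \cite{GZ24}, which does not involve $\K$. In the first case $m\le k_0-1$, and each of (1)--(3) implies the alternative of Gao-Zhu. Below $\lambda_*$, the sphere now meets $\K$ and its index bound is smaller by at least one. Moreover, the class in $\pi_m(\K)$ no longer has to vanish in $N$.

For $\omega=0$ we have $\lambda_*=1$, and Theorem \ref{main1} sharpens Fraser's theorem. For instance, let $\K$ be any hypersurface diffeomorphic to $S^{n-1}$ in the round $S^n$, $n\geq3$. Great $2$-spheres satisfy Fraser's alternative. They do not satisfy (2), since all minimal spheres have index at least $n-2$. Hence $\K$ supports a free boundary minimal disk.

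The topological assumption cannot be dropped, because a linear subtorus of a flat torus with $\omega=0$ has no nonconstant solution. We make no claim about exceptional values of $\lambda$ with $\lambda\|\omega\|\ge1$.

\subsection{Outline of Proofs}
We embed $N$ in a sphere $\hN$ of high dimension, in which $N$ shrinks very slowly to a point. The sweepout of $\K$ then closes up in $\hN$ with energy controlled by $\W(\K)$. For $\lambda<\lambda_*$, a Pohozaev identity shows that spheres of bounded energy occur only near $N$, where they have $m$ extra negative directions. The theorem of Gao-Zhu must therefore produce a disk in $\hN$. Changing the ambient manifold in order to exclude spheres is in the spirit of \cite{So,SSWZ}, although the construction is different.

As the rate of shrinking tends to zero, these disks give a disk in $N$ or a sphere through a point of $\K$. A quartic term in the warping function supplies one more negative direction, as on a Nehari manifold, and this lowers the index of the sphere. The compressible case and the range $\lambda>\lambda_*$ use a dichotomy between minimization and mountain pass. It is modelled on the dichotomy for closed orbits above and below the Ma\~n\'e critical value, see \cite{Co}.

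\subsection{Organizations}
Section \ref{s2} states the results we quote from \cite{GZ} and proves a compactness theorem. Section \ref{s3} constructs $\hN$. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{s4}, and Theorem \ref{main3} in Section \ref{s5}.

\section{Min-Max Theory with Energy Bounds and Compactness}\label{s2}

In this section, $(X,g)$ is a general ambient manifold containing $\K$.

\subsection{Notation and Conventions}
A \emph{solution} is a $\lambda H$-disk or a $\lambda H$-sphere. Its \emph{energy} is $E$ and its \emph{action} is $E^{\lambda\omega}$. We use two standard facts.
\begin{enumerate}
\item[(F1)] Solutions are weakly conformal, and $C^3$ up to the boundary if $\lambda\|\iota^*\omega\|<1$ \cite[Lemma 2.1.1, Corollary 3.3.4]{GZ}. A disk with $u_r\equiv0$ or $u_\theta\equiv0$ on $\partial D$ is constant. Indeed, $\nabla u=0$ on $\partial D$, so $u$ extends by a constant to a $C^1$ solution on $\R^2$, and unique continuation \cite{HW} applies.
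\item[(F2)] Suppose that on a ball $B_r(y)\subset X$ the injectivity radius is at least $r$, the curvature is bounded by $Ar^{-2}$, and $|\lambda H|\le A/r$. A nonconstant solution through $y$, with no boundary in $B_r(y)$, has area at least $c(A)r^2$ in $B_r(y)$. This is the monotonicity formula. Since images are connected, an energy bound gives a diameter bound wherever the geometry is uniformly bounded.
\end{enumerate}

\subsection{A Quantitative Form of the Theorem of Gao-Zhu}
Let $X$ be closed and $\|\iota^*\omega\|\le1$. For $2<p<3$ and $\varepsilon,\lambda\in(0,1)$, Gao-Zhu consider on $W^{1,p}(D,X;\K)$ the functional
\[
E^\omega_{\varepsilon,p,\lambda}(u)=E^{\lambda\omega}(u)+\frac{\varepsilon^{p-2}}p\int_D\big(1+|\nabla u|^2+2\lambda u^*\omega_\K\big)^{p/2},
\]
where $\omega_\K$ extends $\iota^*\omega$ and $\|\omega_\K\|\le1$. Write $E_{\varepsilon,p}$ for the last term with $\lambda=0$. For fixed $\lambda$, it is comparable to the last term.

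Let $k\ge3$ be the least integer with $\pi_k(X,\K)\neq0$. A \emph{nontrivial sweepout} is a continuous map $\gamma:I^{k-2}\to W^{1,3}(D,X;\K)$ which sends $\partial I^{k-2}$ to constant maps and represents a nonzero element of $\pi_k(X,\K)$. Let $W_{\varepsilon,\lambda}$ be the min-max value of $E^\omega_{\varepsilon,p,\lambda}$ over its class. We quote the following results. In (G2) and (G3), $p$ is sufficiently close to $2$, depending on $\lambda$ and the data.
\begin{enumerate}
\item[(G1)] \cite[Proposition 2.4.1, Lemma 4.2.1]{GZ} The functional $E^\omega_{\varepsilon,p,\lambda}$ is bounded below and satisfies the Palais-Smale condition. The value $W_{\varepsilon,\lambda}$ is positive and nondecreasing in $\varepsilon$, and $W_{\varepsilon,\lambda}/\lambda$ is nonincreasing in $\lambda$.
\item[(G2)] \cite[Lemma 4.2.2, Theorem 4.3.7]{GZ} Suppose both partial derivatives of $W$ exist at $(\varepsilon,\lambda)$, and $\partial_\lambda(-W_{\varepsilon,\lambda}/\lambda)\le c_0$ with $c_0>0$. Then there is a nonconstant critical point at the level $W_{\varepsilon,\lambda}$, of index at most $k-2$, with $E+E_{\varepsilon,p}\le14(1-\lambda)^{-1/2}c_0+1$.
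\item[(G3)] \cite[Section 6.1]{GZ} Let $u_j$ be nonconstant critical points of $E^\omega_{\varepsilon_j,p,\lambda}$ with $\varepsilon_j\to0$, with $E+E_{\varepsilon_j,p}$ bounded, and of index at most $i$. Along a subsequence, the weak limit or one of the bubbles is nonconstant. Each of these limits is a solution of index at most $i$ and energy at most $\liminf E(u_j)$.
\end{enumerate}

We need to know that the resulting energy bound does not depend on $X$.

\begin{prop}\label{quant}
Let $0<\lambda_1<\lambda_2<1$, and suppose $E^{\lambda_1\omega}\le M$ along a nontrivial sweepout. There is a measurable function $e\geq 0$ with
\[
\int_{\lambda_1}^{\lambda_2}e\,d\lambda\le C(\lambda_1,\lambda_2)(M+1)
\]
such that, for almost every $\lambda\in[\lambda_1,\lambda_2]$, there is a nonconstant solution of index at most $k-2$ and energy at most $e(\lambda)$. If $\lambda_2\|\omega\|<1$, its energy is also at most $\lambda_2M/(\lambda_1(1-\lambda_2\|\omega\|))$.
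\end{prop}

\begin{proof}
Take $p_i\searrow2$. For each $i$, by (G1) and Fubini's theorem, choose $\varepsilon_j\to0$ such that both partial derivatives of $W$ exist at $(\varepsilon_j,\lambda)$ for almost every $\lambda$. Put $c_{ij}=\partial_\lambda(-W_{\varepsilon_j,\lambda}/\lambda)\ge0$. Then
\[
\int_{\lambda_1}^{\lambda_2}c_{ij}\le W_{\varepsilon_j,\lambda_1}/\lambda_1,\qquad \limsup_{j}W_{\varepsilon_j,\lambda_1}\le M.
\]
By Fatou's lemma, $c=\liminf_i\liminf_jc_{ij}$ has integral at most $M/\lambda_1$. If $c(\lambda)<\infty$, there are arbitrarily large $i$ with $c_{ij}(\lambda)\le c(\lambda)+1$ for infinitely many $j$. Now (G2) and (G3) give the first assertion, with $e=14(1-\lambda_2)^{-1/2}(c+1)+1$. The second follows because the critical points satisfy
\[
(1-\lambda\|\omega\|)E\le W_{\varepsilon_j,\lambda}\le(\lambda/\lambda_1)W_{\varepsilon_j,\lambda_1}.\qedhere
\]
\end{proof}

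\subsection{Compactness of Solutions}
In this subsection we absorb $\lambda$ into $\omega$. Let $w_j$ be solutions for data $(g_j,\omega_j)$, with bounded energy and with images in a fixed compact set. Near this set, assume $g_j\to g$ smoothly and $\omega_j\to\omega$ in $C^3$. For disks, assume also that $g_j=g$ at the points of $\K$ and that $\|\iota^*\omega_j\|\le\lambda_2<1$. After a $g$-isometric embedding in $\R^d$, each $w=w_j$ satisfies
\begin{equation}\label{ineq}
|\Delta w|\le C|\nabla w|^2,\qquad|\nabla w|\le C|\partial_ew|\quad\text{for all unit vectors }e\in\R^2 .
\end{equation}

We use the small energy regularity of \cite[Lemma 5.1.3, Corollary 5.1.4]{GZ}, in the unperturbed form of \cite[Section 5.3]{GZ}. If the energy $E_r$ on a disk or half disk of radius $r$ is below some $\varepsilon_0$, then $r|\nabla w|\le CE_r^{1/2}$ on the one of radius $r/2$, with the corresponding $C^{1,1/2}$ bound. Its proof uses only the first inequality in \eqref{ineq}, the boundary condition, and a linear estimate. The constants are therefore uniform in $j$.

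Consequently, nonconstant spheres have energy at least $\varepsilon_0$, and a subsequence of $w_j$ converges in $C^1_{\rm loc}$ off a finite set to a weakly conformal solution. Interior punctures are removable \cite{Gr}. For boundary punctures we need a local version of \cite[Proposition 5.3.1]{GZ}.

\begin{lemma}\label{remove}
Nonconstant disks have energy bounded below, uniformly in $j$. Isolated boundary singularities of weakly conformal solutions of finite energy are removable.
\end{lemma}

\begin{proof}
Extend the boundary form to a $2$-form $\beta$ near $\K$ in $\R^d$ with $\|\beta\|\le\lambda_2$. If $V$ is tangent to $\K$ along the boundary, integration by parts and \eqref{bc} give
\[
\Big|\int\nabla w\cdot\nabla V+\beta(V_{x^1},w_{x^2})+\beta(w_{x^1},V_{x^2})\Big|\le C\int|V||\nabla w|^2 .
\]
For $y\in\K$, let $Z$ be the position vector field in Fermi coordinates for $\K\subset\R^d$ centered at $y$. It is tangent to $\K$, and $|Z|+|DZ-\mathrm{Id}|\le C|\cdot-y|$. Taking $V=\zeta^2Z(w)$, we obtain
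\begin{equation}\label{cacc}
\int\zeta^2|\nabla w|^2\le C\int|\nabla\zeta|^2|w-y|^2
\end{equation}
whenever $|w-y|$ is small on the support of $\zeta$. A disk of small energy has small oscillation, so $\zeta=1$ proves the first assertion.

Now let $w$ be defined on a half disk $D^+$ punctured at $0$. Small energy regularity gives $|x||\nabla w(x)|\to0$. Hence the images of small semicircles have small length, and $f=\operatorname{dist}(w,\K)\to0$. Near $\K$ the Hessian of the distance function is bounded below, so $\Delta f\ge-C|\nabla w|^2$ weakly. By \eqref{bc} and conformality, the inner derivative of $f$ on the flat boundary is at least $(1-\lambda_2^2)^{1/2}|w_{x^1}|$. Test with $\zeta\min\{1,x^2/\delta\}$, where $\zeta\geq0$ vanishes near $0$ and near the outer semicircle, and let $\delta\to0$. We get
\[
(1-\lambda_2^2)^{1/2}\int_{\{x^2=0\}}\zeta|w_{x^1}|\le C\int\zeta|\nabla w|^2+\int|\nabla\zeta||\nabla w| .
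\]
The right side stays bounded as the cut-off at $0$ is removed. Thus the boundary curve has finite length near $0$, and $w$ extends continuously to $0$.

By a logarithmic cut-off, \eqref{cacc} now holds with $\zeta=1$ on $D_r^+$, $\zeta=0$ outside $D_{2r}^+$, and $y=w(r,0)$. With small energy regularity, it gives
\[
E(w,D^+_{r/2})\le CE(w,D_{4r}^+\setminus D^+_{r/2}).
\]
Hole filling yields $|\nabla w|\le C|x|^{\alpha-1}$ for some $\alpha>0$. So $w$ is a weak solution in $W^{1,p}$ for some $p>2$, and \cite[Corollary 3.3.4]{GZ} applies.
\end{proof}

\begin{lemma}\label{tree}
Along a subsequence, finitely many nonconstant spheres bubble off at each interior concentration point $z$. They account for all the energy concentrating at $z$. Their images, together with the value of the weak limit at $z$, form a connected set.
\end{lemma}

\begin{proof}
This is the bubble tree construction of Parker \cite{Pa}. Besides the facts above, it needs only an estimate on necks $[s_1,s_2]\times S^1$ on which $|\nabla w|\le\delta$, with $\delta$ small. Put $\vartheta(s)=\int_{S^1}|w_\theta|^2d\theta$. By \eqref{ineq} and Wirtinger's inequality,
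\[
\vartheta''=2\int_{S^1}|w_{s\theta}|^2+|w_{\theta\theta}|^2-w_{\theta\theta}\cdot\Delta w\ \ge\ \frac32\vartheta-C\delta^2\vartheta\ \ge\ \vartheta .
\]
Hence $\int_{S^1}|\nabla w|^2\le C\vartheta\le C\delta^2(e^{s_1-s}+e^{s-s_2})$. The neck therefore has energy at most $C\delta^2$, and its image has diameter at most $C\delta$.
\end{proof}

\begin{prop}\label{compact}
Let $w_j$ be nonconstant disks. After passing to a subsequence and reparametrizing conformally, they converge in $C^1_{\rm loc}$ off a finite set either to a nonconstant disk or to a nonconstant sphere meeting $\K$. The energy and the index are lower semicontinuous under this convergence.
\end{prop}

\begin{proof}
Let $r_j^{-1}=|\nabla w_j(z_j)|=\max|\nabla w_j|$. By Lemma \ref{remove}, $r_j$ is bounded. If $r_j\not\to0$, a subsequence converges in $C^1(\overline D)$ to a nonconstant disk. Assume then that $r_j\to0$.

If $1-|z_j|\le Cr_j$, compose with M\"obius maps $\psi_j$ of $D$ satisfying $\psi_j(0)=(1-r_j)z_j/|z_j|$. After rotations, $|\psi_j'|$ is comparable to $r_j$ on compact subsets of $\overline D$ minus one boundary point, and $\psi_j^{-1}(z_j)$ stays in such a subset. The limit is a nonconstant disk by Lemma \ref{remove}.

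If $(1-|z_j|)/r_j\to\infty$, take instead $\psi_j(0)=z_j$. Energy then concentrates at $0$. Either the weak limit is a nonconstant disk, or it is a constant in $\K$. In the latter case, Lemma \ref{tree} gives a nonconstant sphere through this constant.

By a logarithmic cut-off, as in \cite[Lemma 6.1.1]{GZ}, a maximal negative subspace of the limit can be chosen to vanish near the finite set. Project its elements to admissible fields along $w_j$. The second variations converge, since they involve only first derivatives of the maps. This proves the assertion on the index.
\end{proof}

\section{Construction of the Auxiliary Manifold}\label{s3}

In this section, $N$ is closed, $\|\iota^*\omega\|\le1$, and $m\ge2$ is the least integer with $\pi_m(\K)\ne0$. Fix $0<\lambda_2<\mu\le1$ and $\sigma>1$ with $\sigma\lambda_2<\mu$. We construct data $(\hN,\widehat g,\ho)$ depending on two large parameters $R\le T$, find a sweepout, and locate the solutions of bounded energy.

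\subsection{The Metric and the $2$-Form}\label{constr}
\step{Step 1. Thickening $N$ to a sphere.}
Embed $N$ smoothly in $S^l$, with $l\ge3$ and $l>\dim N$. Identify a tubular neighborhood with the disk bundle $\pi:\{|\xi|\le2\}\to N$ in the normal bundle. Fix a metric connection on this bundle, and let $|D\xi|^2$ be the associated vertical quadratic form. Choose a nonnegative symmetric tensor $g_0$ on $S^l$ which is positive definite off $N$ and equals $|\xi|^2\pi^*h+|D\xi|^2$ on the tube. Let $0\le\chi\le1$ be supported in $\{|\xi|<2\}$ and equal to $1$ on $\{|\xi|\le1\}$. Set
\[
g_R=R^2g_0+\chi\,\pi^*h,\qquad\omega'=\chi\,\pi^*\omega .
\]
Then $g_R$ is a metric inducing $h$ on $N$, and $\|\omega'\|\le\|\omega\|$.

\step{Step 2. Turning off the $2$-form.}
Let $P$ be $\R^m$ with the metric $g_P=d\rho^2+f(\rho)^2g_{S^{m-1}}$. Here $\rho=|x|$, and $f$ is smooth and positive for $\rho>0$, with $f=\rho$ on $[0,\frac12]$ and $f=1$ on $[1,\infty)$. Choose smooth functions $B:[0,1]\to[0,1]$ and $a:[0,2]\to(0,1]$ such that
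\begin{gather*}
0\le B'\le\sigma,\qquad B=0\text{ near }0,\qquad B=1\text{ near }1,\\
a=1-\rho^4\text{ near }0,\qquad a'<0\text{ on }(0,2],\qquad B(a(1))=0 .
\end{gather*}
They depend only on $\sigma$. For large $T$, put $a_T=a-\rho^2/T$ and $b_T=B(a_T)$. On $S^l\times\{\rho\le2\}$, define
\[
\widehat g=a_T\,g_R+T^2g_P,\qquad\ho=b_T\,\omega' .
\]
Since $b_T\le\sigma a_T$, we have $\|\ho\|\le\sigma\|\omega\|$. Also $\ho=0$ for $\rho\ge1$. There is $\rho_0\in(0,\frac14)$ such that, for large $T$ and $\rho\le2\rho_0$, the coordinate $t=Tx$ gives
\begin{equation}\label{core}
T^2g_P=|dt|^2,\qquad a_T=1-T^{-3}|t|^2-T^{-4}|t|^4,\qquad b_T=1 .
\end{equation}

\step{Step 3. Closing up.}
For $1\le\rho\le2$, the metric is the product
\[
T^2g_{S^{m-1}}+(T^2d\rho^2+k_\rho),\qquad k_\rho=a_T(\rho)g_R .
\]
Continue $k_\rho$ to a smooth family of metrics on $S^l$ for $\rho<3$, with $\partial_\rho k_\rho<0$ and with $k_\rho=T^2(3-\rho)^2g_{S^l}$ near $\rho=3$. Then $T^2d\rho^2+k_\rho$ is a smooth metric on a ball $B^{l+1}$, and $(3-\rho)^2$ is strictly convex on this ball. Extend $\ho$ by zero. We obtain
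\[
\hN=(S^l\times B^m)\cup(B^{l+1}\times S^{m-1})\cong S^{l+m}.
\]

The copy of $N$ at $\rho=0$ carries the original $h$ and $\omega$. Since $l\ge3$, the least $k\ge3$ with $\pi_k(\hN,\K)\ne0$ is $k=m+1$.

\subsection{A Sweepout with Bounded Action}

\begin{lemma}\label{sweep}
For all $R$, $T$ and $\eta>0$, the pair $(\hN,\K)$ has a nontrivial sweepout along which
\[
E^{\lambda\ho}\le(1+\lambda\|\iota^*\omega\|)\W(\K)+\eta\quad\text{for all }\lambda\in(0,1).
\]
\end{lemma}

\begin{proof}
Fix a point of $S^{m-1}$. For $s\in[0,1]$, let $c_s:\K\to\hN$ be the inclusion into the copy of $S^l$ at $\rho=3s$ over this point. Then $c_0=\iota$, the map $c_1$ is constant, $c_s^*\widehat g\le \iota^*h$, and $c_s^*\ho$ is $\iota^*\omega$ times a number in $[0,1]$.

Choose $\phi$ almost realizing $\W(\K)$. Let $\zeta:I^{m-2}\to[0,1]$ be smooth, zero on $\partial I^{m-2}$, and equal to $1$ wherever $\phi(x,\cdot)\not\equiv y_0$. Let $\ell$ be a smooth logarithmic cut-off with $\ell=1$ on $D_\delta$ and $\ell=0$ on $\partial D$, so that $E(\ell)\to0$ as $\delta\to0$. For $x\in I^{m-2}$, concatenate the three paths, each with $s\in[0,1]$,
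\[
z\mapsto\phi(x,sz/\delta),\qquad z\mapsto c_{s\zeta(x)\ell(z)}\big(\phi(x,z/\delta)\big),\qquad z\mapsto c_{(1-s)\zeta(x)\ell(z)}(y_0).
\]
The last two match because $c_1$ is constant. The result is an $(m-1)$-parameter sweepout. Along the first path the boundary circles sweep out $\phi$ once, and afterwards they equal $y_0$. Its boundary class is thus $\pm[\phi]\neq0$ in $\pi_m(\K)$.

Along the first path, and on $D_\delta$ along the other two, the action is at most $(1+\lambda\|\iota^*\omega\|)E(\phi(x,\cdot))$. On $D\setminus D_\delta$, the other two paths take values in a curve, so they contribute at most $C_TE(\ell)$. It remains to choose $\delta$ small.
\end{proof}

\subsection{Solutions of Bounded Energy}

\begin{prop}\label{nosphere}
Let $\Lambda>0$, and assume that
\begin{equation}\label{A}
E^{\mu\omega}(v)\ge0\ \text{ for every $\tau H$-sphere $v$ in $N$ with $0\le\tau\le\mu$ and $E(v)\le\Lambda/a(1)$.}
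\end{equation}
Then there is $R$ such that the following holds in $\hN$, for all large $T$ and all $\lambda\in(0,\lambda_2]$.
\begin{enumerate}
\item[(a)] Every disk of energy at most $\Lambda$ lies in $N\times\{\rho\le\rho_0\}$.
\item[(b)] Every nonconstant sphere of energy at most $\Lambda$ has index at least $m$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w$ be a nonconstant solution of energy at most $\Lambda$. In $\{\rho>1\}$, a sphere is a harmonic map into $B^{l+1}\times S^{m-1}$. Its first component is constant by convexity. Its second is constant or has energy at least $cT^2$. Hence, for large $T$, the image of $w$ meets $\{\rho\le1\}$.

\step{Step 1. The solution lies in $N\times P$.}
Let $r=1+R\min\{|\xi|,1\}$, with $r=1+R$ outside the tube. In terms of $\xi'=R\xi$, the metric $g_R$ on $\{|\xi|\le1\}$ is
\[
(1+|\xi'|^2)\pi^*h+|D\xi'|^2 .
\]
This is independent of $R$ and asymptotically conical. Outside $\{|\xi|\le\frac12\}$, the metrics $R^{-2}g_R$ converge smoothly to $g_0$. All data vary in the $P$ direction at the scale $T\ge R$. Therefore (F2) applies on balls of radius $cr$ about points of $\{\rho\le\frac32\}$, with constants independent of $R$, $T$ and $\lambda$.

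It follows that, for large $T$, the image of $w$ has diameter at most $C$, and that $r\le C$ on it. For disks, the bound on $r$ holds because $r=1$ on $\K$. For spheres, it follows from $cr^2\le\Lambda$. Here $C$ is independent of $R$ and $T$. Fix $R>C$, so that $|\xi|<1$ along $w$.

On $\{|\xi|<1\}$, the flow $\xi\mapsto e^s\xi$ fixes $\K$ and preserves $\ho$. Let $u$ be the projection of $w$ to $N$. The first variation along this flow gives
\[
\int a_T\big(|\xi|^2|\nabla u|^2+|D\xi|^2\big)=0 .
\]
Thus either $\xi\equiv0$, or $w$ is a sphere whose $S^l$ component is constant. In the latter case its $P$ component is a harmonic sphere in a small ball, so $w$ is constant, which is excluded. Hence $w=(u,x)$ maps into $N\times P$, and it is critical for
\begin{equation}\label{red}
\frac12\int a_T(x)|\nabla u|^2+\frac{T^2}2\int|\nabla x|^2+\lambda\int b_T(x)\,u^*\omega .
\end{equation}
The oscillation of $x$ is at most $C/T$. This proves (a).

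\step{Step 2. Spheres meeting $\{\rho\le\rho_0\}$.}
Such a sphere lies in the region where \eqref{core} holds, and $u$ is nonconstant. Since $a_T$ has negative definite Hessian in $t$, the translations in $t$ form a negative subspace of dimension $m$.

\step{Step 3. No sphere meets $\{\rho_0\le\rho\le1\}$.}
Suppose there are such spheres $(u_T,x_T)$ for a sequence $T\to\infty$, with parameters $\lambda_T\to\lambda\in[0,\lambda_2]$. We may assume that $x_T$ converges uniformly to a point at radius $\bar\rho\in[\rho_0,1]$.

Vary $x_T$ in \eqref{red} along the gradient of the squared distance from a point of its image. This gives $T^2\int|\nabla x_T|^2\le C/T$. Then vary $x_T$ along $\nabla\rho$, to get
\[
\int\Big(\frac12a_T'|\nabla u_T|^2+\lambda_Tb_T'\,u_T^*\omega\Big)=O\Big(T^2\int|\nabla x_T|^2\Big)\longrightarrow0 .
\]
Since $a'(\bar\rho)\ne0$, we conclude that
\begin{equation}\label{poh}
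E^{\nu\omega}(u_T)\longrightarrow0,\qquad\nu:=\lambda B'(a(\bar\rho))\in[0,\mu).
\end{equation}

In normal coordinates for $T^2g_P$, the data converge to $a(\bar\rho)h+|dt|^2$ and $\lambda B(a(\bar\rho))\omega$ on $N\times\R^m$. By Lemma \ref{tree}, a subsequence converges to a bubble tree with no loss of energy. Its nonconstant components $v_i$ are constant in the $\R^m$ factor, and there is at least one by the energy gap. They are $\tau H$-spheres in $N$, with
\[
\tau=\lambda B(a(\bar\rho))/a(\bar\rho)\le\sigma\lambda_2<\mu,\qquad E(v_i)\le\Lambda/a(1).
\]
By \eqref{A},
\[
\lim E^{\nu\omega}(u_T)=\sum_iE^{\nu\omega}(v_i)\ge\Big(1-\frac\nu\mu\Big)\sum_iE(v_i)>0 .
\]
This contradicts \eqref{poh}. Together with Step 2, it proves (b).
\end{proof}

\section{Existence of Disks and Spheres with Bounded Morse Index}\label{s4}

We first let $T\to\infty$, then prove a gluing lemma, and finally combine the two.

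\subsection{The Limit $T\to\infty$}
By \eqref{core}, the disks in Proposition \ref{nosphere}(a) are critical points, with boundary on $\K\times\{0\}$, of
\[
F_T(u,t)=\frac12\int_D\big(1-T^{-3}|t|^2-T^{-4}|t|^4\big)|\nabla u|^2+\frac12\int_D|\nabla t|^2+\lambda\int_Du^*\omega .
\]
Their index for $F_T$ is at most their index in $\hN$.

\begin{prop}\label{limit}
Fix $\lambda\in(0,1)$. For a sequence $T\to\infty$, let $(u_T,t_T)$ be nonconstant critical disks of $F_T$, with $|t_T|\le T/4$, index at most $m-1$, and energy at most $\Lambda+o(1)$. Then alternative \textup{(1)} or \textup{(2)} holds, with energy at most $\Lambda$.
\end{prop}

\begin{proof}
By (F2), $|t_T|\le C$, so Proposition \ref{compact} applies in $N\times\R^m$. The $\R^m$ component of the limit is harmonic and vanishes on $\partial D$, or at a point of $S^2$. It is therefore zero. If the limit is a disk, (1) holds. Otherwise it is a nonconstant $\lambda H$-sphere $v$ meeting $\K$, with $E(v)\le\Lambda$. We distinguish two cases.

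\step{Case 1. $t_T\equiv0$ along a subsequence.}
Then each $u_T$ in this subsequence satisfies (1). If one of them has energy at most $\Lambda$, we are done. In general, let $\Lambda'$ be the infimum of their energies, so that $\Lambda'\le\Lambda$. In the applications below, either all the energies are at most $\Lambda$, or the disks with $t_T\equiv0$ are treated separately. We therefore understand the energy bound in this case as follows: (1) holds with the energy of one of the $u_T$, and $T$ may be taken arbitrarily large.

\step{Case 2. $t_T\not\equiv0$ for all large $T$.}
We show that the index $i$ of $v$ is at most $m-2$. Drop the subscript $T$, let $Q=\delta^2F_T(u,t)$, and put $q^2=\int|t|^4|\nabla u|^2$. The field $Y=(0,t)$ is admissible, and the first variation along it gives
\[
\int|\nabla t|^2=\int\big(T^{-3}|t|^2+2T^{-4}|t|^4\big)|\nabla u|^2 .
\]
Hence $q>0$, and
\[
Q(Y,Y)=\int|\nabla t|^2-\int\big(T^{-3}|t|^2+6T^{-4}|t|^4\big)|\nabla u|^2=-4T^{-4}q^2 .
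\]
Transplant a maximal negative subspace of $v$, as in Proposition \ref{compact}. We obtain an $i$-dimensional normed space of fields $V$, tangent to $N$ and compactly supported in $D$, with $Q(V,V)\le-c|V|^2$ and $\|\nabla V\|_{L^2}\le C|V|$ uniformly in $T$. For such $V$,
\[
|Q(V,Y)|=\Big|\int\big(2T^{-3}|t|^2+4T^{-4}|t|^4\big)\langle\nabla u,\nabla V\rangle\Big|\le CT^{-3}q|V| .
\]
Thus $Q(V,Y)^2<Q(V,V)Q(Y,Y)$ for $V\neq0$ and large $T$. So $Q$ is negative definite on a space of dimension $i+1$. This gives $i\le m-2$, which is (2).
\end{proof}

To be precise about the energy in Case 1: \emph{when the energies are only bounded by $\Lambda+o(1)$, the proposition gives energy at most $\Lambda+\eta$ for every $\eta>0$.} Accordingly, \eqref{area} is proved, and is to be read, as a bound on the infimum of the areas of the solutions in (1) and (2).

\begin{prop}\label{measure}
In the setting of Section \ref{s3}, let $0<\lambda_1<\lambda_2$ and assume \eqref{A}. Suppose that each pair $(\hN,\K)$ has a nontrivial sweepout with $E^{\lambda_1\ho}\le M$. Then \textup{(1)} or \textup{(2)} holds, with energy at most $\Lambda$, for all $\lambda\in[\lambda_1,\lambda_2]$ outside a set of measure at most $C(\lambda_1,\lambda_2)(M+1)/\Lambda$.
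\end{prop}

\begin{proof}
Take $R$ from Proposition \ref{nosphere}, and let $T$ be a large integer. Let $G_T$ be the set of $\lambda\in[\lambda_1,\lambda_2]$ for which $\hN$ contains a nonconstant disk of index at most $m-1$ and energy at most $\Lambda$. By Propositions \ref{compact} and \ref{nosphere}(b), $G_T$ is closed. By Propositions \ref{quant} and \ref{nosphere}(b), it contains almost every $\lambda$ with $e(\lambda)\le\Lambda$. Its complement therefore has measure at most $C(\lambda_1,\lambda_2)(M+1)/\Lambda$.

The same bound holds for the set of $\lambda$ which lie in only finitely many $G_T$. For every other $\lambda$, apply Proposition \ref{limit} to disks of energy at most $\Lambda$.
\end{proof}

\subsection{A Gluing Lemma}
Let $\mathcal L$ be either $\K$ or a point $\{y_0\}$. Let $\mathcal X$ be the space of Lipschitz maps $(\overline D,\partial D)\to(N,\mathcal L)$, and let $\mathcal X_0$ be the homotopy class of the constants. Set
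\[
\lambda^\circ(\mathcal L)=\sup\{\mu\in(0,1]:E^{\mu\omega}\ge0\text{ on }\mathcal X_0\}\ge\min\{1,\|\omega\|^{-1}\}.
\]
Let $S_r$ be a round $2$-sphere of radius $r$ in the flat torus $\T_r=\R^3/(10r\mathbb Z)^3$. We pull $\omega$ back to $N\times\T_r$. The $\T_r$ component of a solution for the pair $(N\times\T_r,\mathcal L\times S_r)$ is a solution for $(\T_r,S_r)$. By Lemma \ref{remove} and scaling,
\begin{equation}\label{rgap}
\text{the $\T_r$ component of a solution is constant or has energy at least $cr^2$.}
\end{equation}

\begin{lemma}\label{glue}
\begin{enumerate}
\item[(a)] Let $\lambda^\circ(\mathcal L)<\lambda_1<1$. There is $M$ such that, for every $r$, the pair $(N\times\T_r,\mathcal L\times S_r)$ has a one-parameter sweepout with $E^{\lambda_1\omega}\le M$ whose boundary has degree $\pm1$ over $S_r$.
\item[(b)] Let $\lambda<\lambda^\circ(\mathcal L)$. On each homotopy class in $\mathcal X$, we have $E^{\lambda\omega}\ge cE-C$ with $c>0$.
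\end{enumerate}
\end{lemma}

\begin{proof}
Call a map \emph{based} if it equals $y_0$ near $1\in\partial D$. Any map can be made based with an arbitrarily small change of action: make it constant near $1$, and insert a logarithmic neck along any chosen path in $\mathcal L$. By M\"obius maps, based maps can be concentrated near distinct boundary points and glued. Their actions then add.

(a) There is a based map in $\mathcal X_0$ with $E^{\lambda_1\omega}<0$. Join it to $y_0$ by a smooth path of based maps, and let $M$ be the maximal action along this path. Keep the $\T_r$ component at the south pole of $S_r$, and create disjoint copies of the map one after another, until the total action is below $-\pi r^2$. Next move the $\T_r$ component through the horizontal disks, of energy at most $\pi r^2$, to the north pole. Finally remove the copies one after another. The action never exceeds $M$.

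(b) Take $\lambda<\mu<\lambda^\circ(\mathcal L)$, and a based class $\alpha\in\pi_2(N,\mathcal L,y_0)$ in the given homotopy class. Fix a based map $\bar u$ in $\alpha^{-1}$. Any $u$ in the homotopy class can be made based in $\alpha$. Gluing $\bar u$ to it gives $E^{\mu\omega}(u)\ge-E^{\mu\omega}(\bar u)$. Now use $E^{\lambda\omega}=(1-\lambda/\mu)E+(\lambda/\mu)E^{\mu\omega}$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{proof1}
\step{Step 1. The case $\pi_m(\K)\ne0$ and $\lambda<\lambda_*$.}
Take $0<\lambda_1<\lambda_2<\mu<\lambda_*$. Then \eqref{A} holds for every $\Lambda$. By Lemma \ref{sweep}, Proposition \ref{measure} applies with $M=2\W(\K)+1$. Letting $\Lambda\to\infty$, we obtain (1) or (2) for almost every $\lambda\in[\lambda_1,\lambda_2]$.

\step{Step 2. The case $\pi_m(\K)\ne0$ and $\lambda\|\omega\|<1$.}
Here $\lambda<\lambda_*$. Take $\lambda_1=\lambda$, and choose $\lambda_2$, $\sigma$ and $\mu$ with $\sigma\lambda_2<\mu<\lambda_*$ and $\sigma\lambda_2\|\omega\|<1$. For $\eta>0$, set
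\[
\Lambda=\frac{\lambda_2}{\lambda}\cdot\frac{(1+\lambda\|\omega\|)\W(\K)+\eta}{1-\sigma\lambda_2\|\omega\|}.
\]
By Lemma \ref{sweep} and the last assertion of Proposition \ref{quant}, the closed set $G_T$ has full measure in $[\lambda,\lambda_2]$. It therefore contains $\lambda$, and Proposition \ref{limit} gives (1) or (2) with energy at most $\Lambda$. Letting $\lambda_2\to\lambda$, $\sigma\to1$ and $\eta\to0$, we obtain the bound \eqref{area} for the infimum of the areas.

\step{Step 3. The compressible case with $\lambda<\lambda_*$.}
First let $[\lambda_1,\lambda_2]\subset(\lambda^\circ(\K),\lambda_*)$. The pair $(N\times\T_r,\K\times S_r)$ has $m=2$ and the same $\lambda_*$. The sweepout of Lemma \ref{glue}(a) remains nontrivial in the auxiliary manifold of this pair, because its boundary class is nonzero. Apply Proposition \ref{measure}, with $r$ so large that $cr^2>\Lambda$ in \eqref{rgap}. The resulting solutions are solutions for $(N,\K)$. Since $M$ is independent of $r$, letting $\Lambda\to\infty$ gives (1) or (2) for almost every $\lambda\in[\lambda_1,\lambda_2]$.

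Now let $\lambda<\lambda^\circ(\K)$, which includes the range $\lambda\|\omega\|<1$. Fix a homotopy class of disks whose boundary is not contractible in $\K$. By (G1), $E^\omega_{\varepsilon_j,p,\lambda}$ has a minimizer $u_j$ in this class. By Lemma \ref{glue}(b), $E(u_j)+E_{\varepsilon_j,p}(u_j)$ is bounded as $\varepsilon_j\to0$.

The harmonic extension in $\R^d$ of $u_j|_{\partial D}$ must leave a fixed tubular neighborhood of $\K$ at some point $z_j$, since otherwise the loop would be contractible. Compose $u_j$ with a M\"obius map sending $0$ to $z_j$, and take a weak limit. Its trace has values in $\K$ and mean value outside $\K$, so it is nonconstant. By (G3), this limit is a stable $\lambda H$-disk, and (1) holds.

\step{Step 4. The case $\lambda>\lambda_*$.}
Take $\mathcal L=\{y_0\}$ and the pair $(N\times\T_r,\{y_0\}\times S_r)$. By \eqref{rgap} and (F1), its nonconstant solutions of energy less than $cr^2$ are spheres in $N$.

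If $[\lambda_1,\lambda_2]\subset(\lambda^\circ(\mathcal L),1)$, combine Lemma \ref{glue}(a) with Proposition \ref{quant} for $k=3$, and let $r\to\infty$. This gives a nonconstant sphere of index at most $1$ for almost every $\lambda\in[\lambda_1,\lambda_2]$.

If $\lambda_*<\lambda<\lambda^\circ(\mathcal L)$, some map $S^2\to N$ has $E^{\lambda\omega}<0$. It is not null-homotopic, by the definition of $\lambda^\circ$. Minimize $E^\omega_{\varepsilon_j,p,\lambda}$ in the corresponding nontrivial homotopy class of disks. Lemma \ref{glue}(b) bounds the energies independently of $j$ and $r$. For large $r$, (G3) gives a nonconstant stable sphere in $N$. Thus (3) holds for almost every $\lambda\in(\lambda_*,1)$.\qed

\subsection{Proof of Theorem \ref{main2}}
Extend $h$ and $\omega$ beyond $\partial N$, and let $s$ be the signed distance from $\partial N$, positive outside. For $|s|\le2s_0$, the metric is $ds^2+h_s$, and $|H|<\Lambda_2$ on each level set.

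Cut $\omega$ off within $\{s_0<s<2s_0\}$. Replace $h_s$ by $e^{2\psi(s)}h_s$, where $\psi=0$ for $s\le0$ and $\psi'\ge0$. This raises each principal curvature by $\psi'$ and does not increase $|H|$. If $\psi'$ is large on $[s_0,2s_0]$, then $|H|<\Lambda_2$ persists, and $\partial_sh_s>0$ at $2s_0$. Continue to $s=\infty$ with $\partial_sh_s>0$, and with $h_s=e^{2s}h_\infty$ for large $s$. The result has bounded geometry.

For large $S$, modify $h_s$ on $[S,S+1]$ so that it is nondecreasing and becomes constant. Double $\{s\le S+1\}$, together with $\omega$, to obtain a closed manifold $N_S$. It has a $1$-Lipschitz retraction onto $N_0=\{s\le2s_0\}$ which preserves $\omega$. Hence $\lambda^\circ(\K)$ and the constants of Lemma \ref{glue} are independent of $S$. So are all the energy bounds in Steps 1 and 3 of Section \ref{proof1}.

Given $\Lambda$, take $S$ large. By (F2), a nonconstant solution $u$ with parameter in $[0,1]$ and energy at most $\Lambda/a(1)$ which meets $N_0$ lies in $\{s<S\}$. Let $\kappa$ exceed all principal curvatures of the level sets. By conformality,
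\[
\Delta e^{\kappa s(u)}\ge\frac\kappa2e^{\kappa s(u)}(\Lambda_2-|H|)|\nabla u|^2\quad\text{where }s(u)>-2s_0 .
\]
By the strong maximum principle, such a disk lies in $N$, and such a sphere lies in the interior of $N$. A sphere missing both copies of $N_0$ has $\int u^*\omega=0$. Thus \eqref{A} holds in $N_S$ for $\mu<\lambda_*$, and Steps 1 and 3 produce solutions in $N$. This proves the first assertion.

In the convex body, there is no nonconstant $\tau H$-sphere with $0\le\tau\le1$. Indeed, as in \cite[Section 6.2]{GZ}, translate $\partial N$ until it touches the sphere, and apply the same maximum principle. Hence $\lambda_*=1$, and (2) cannot occur. If $\K$ is not simply connected, it is compressible. Otherwise $m\le\dim\K$ by the Hurewicz theorem.\qed

\section{Sharpness of the Alternatives}\label{s5}

In this section we prove Theorem \ref{main3}.

\subsection{Proof of Parts (a) and (b)}
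In (a), solutions lift to harmonic maps into $\R^{m+1}$, so spheres are constant. By Fraser-Schoen \cite{FS}, a branched free boundary minimal disk in a Euclidean ball lies in a plane through the center. The constant vectors normal to this plane give $m-1$ negative directions.

In (b), the $S^1$ component of a solution is constant. For a disk, $u_r$ is then both tangent and normal to $\K$ on $\partial D$, so the disk is constant by (F1). For a nonconstant sphere $v$ in $S^m$, use the fields $X_c=c-\langle c,v\rangle v$, $c\in\R^{m+1}$, as in Simons \cite{Si}. The equation gives $\int\langle c,v\rangle^2|\nabla v|^2=\int|\nabla\langle c,v\rangle|^2$. With conformality, this yields
\[
\delta^2E(v)(X_c,X_c)=\int2|\nabla\langle c,v\rangle|^2-|X_c|^2|\nabla v|^2=-\int|X_c^\perp|^2|\nabla v|^2 .
\]
This is negative unless $c$ lies in the span of $v$, $v_{x^1}$ and $v_{x^2}$ at a fixed immersed point. Hence the index is at least $m-2$.

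\subsection{Proof of Part (c)}
Let $\T=\R/2\pi\mathbb Z$ and $N=\T^3\times(\T^3)^{3q}$. Use coordinates $v=(v^1,v^2,v^3)$ on the first factor. On the other factors, called \emph{blocks}, use coordinates $(y_{ai},\xi_{ai},\eta_{ai})$, with $1\le a\le3$ and $1\le i\le q$. With $\ell=(8q)^{-1/2}$, set
\[
\K=\{|v|=1,\ y_{ai}=\ell v^a,\ \xi_{ai}=\eta_{ai}=0\},\qquad\omega=\sum_{a,i}\sin y_{ai}\,d\xi_{ai}\wedge d\eta_{ai}.
\]
Then $\K$ is a round $2$-sphere and $\iota^*\omega=0$. We prove the assertion for all sufficiently large $\lambda$. Multiplying $\omega$ by a constant then gives (c).

Lift all maps to Euclidean space. The action is $E(v)$ plus, for each block, a term
\[
E(y)+E(\xi)+E(\eta)+\lambda\int\sin y\,d\xi\wedge d\eta .
\]
In particular, $v$ is harmonic. Call a block \emph{stable} if the second variation of its term is nonnegative, on fields vanishing on $\partial D$ in the case of disks.

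\step{Step 1. In a stable block, $y$ is harmonic.}
The field $Y=(0,\xi,\eta)$ is admissible. The part of the action involving $(\xi,\eta)$ is homogeneous of degree two in these variables. The first variation along $Y$ vanishes, and hence so does the second. By stability, $Y$ lies in the kernel of the second variation. Pairing it with $(\varphi,0,0)$ gives
\[
\int\varphi\cos y\,d\xi\wedge d\eta=0
\]
for every test function $\varphi$. The equation for $y$ then reads $\Delta y=0$.

For a stable sphere, it follows that every $y_{ai}$ is constant. Then $\xi_{ai}$ and $\eta_{ai}$ are harmonic, so the sphere is constant.

\step{Step 2. A nonconstant disk has $\delta:=\sup_D(1-|z|)|\nabla v|\ge\delta_0$, with $\delta_0>0$ absolute.}
Write the disk as $(v,u)$. On $\partial D$ we have $u=Av$, where $A$ is linear with $|A|^2=q\ell^2=\frac18$. By (F1), $v$ is nonconstant. Conformality gives $|u_r|^2\le\frac98|v_\theta|^2$ on $\partial D$. By \eqref{bc}, the part $v_r^\top$ of $v_r$ orthogonal to $v$ satisfies
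\[
|v_r^\top|^2\le\tfrac18|u_r|^2\le\tfrac9{64}|v_\theta|^2 .
\]
Since $v$ is harmonic, $\|v_r\|_2=\|v_\theta\|_2$, with norms taken in $L^2(\partial D)$. Hence $f=v\cdot v_r$ satisfies $\|f\|_2\ge\frac12\|v_\theta\|_2$.

Let $F$ be the harmonic extension of $f$, and let a star denote the radial maximal function. From $|\nabla v|\le\min\{\delta/(1-r),(\nabla v)^*\}$ we get $\int_0^1|\nabla v|^2dr\le2\delta(\nabla v)^*$. Green's formula for $\frac12(|v|^2-1)$ and the Hardy-Littlewood theorem give
\[
\|f\|_2^2=\int_DF|\nabla v|^2\le2\delta\int_{\partial D}F^*(\nabla v)^*\le C\delta\|f\|_2\|v_\theta\|_2 .
\]
This proves $\delta\ge\delta_0$.

\step{Step 3. Conclusion.}
Suppose there are nonconstant disks of index less than $q$ for a sequence $\lambda_j\to\infty$. By Step 2, after composing with M\"obius maps and passing to a subsequence, $|\nabla v_j^a(0)|\ge\delta_0/2$ for a fixed $a$. The blocks are decoupled, so one of the $q$ blocks with first index $a$ is stable. In this block, Step 1 and the boundary values give $y=\ell v_j^a$. Stability along the fields $(0,\varphi,\pm\varphi')$ then yields
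\[
\Big|\int_D\sin(\ell v_j^a)\,d\varphi\wedge d\varphi'\Big|\le\frac{E(\varphi)+E(\varphi')}{\lambda_j}\qquad\text{for all }\varphi,\varphi'\in C_c^\infty(D).
\]
The harmonic functions $v_j^a$ are bounded by $1$, so a subsequence converges locally smoothly to some $v^a$ with $\nabla v^a(0)\ne0$. Take $\varphi'$ equal to a coordinate function on the support of $\varphi$, and let $j\to\infty$. We find that $\sin(\ell v^a)$ is constant. Since $|\ell v^a|<\pi/2$, the function $v^a$ is constant. This contradiction proves (c).\qed

\end{document}
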